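\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sn}[2]{\|#1\|_{(#2)}}

\begin{document}
\title{Uniform recovery in remote sensing\\ with a nearly minimal number of antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
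\maketitle

\begin{abstract}
An array of $n$ antennas yields $n^2$ echoes of a far field scene with $N$ resolution cells. H\"ugel, Rauhut and Strohmer showed that about $\sqrt s\log N$ random antennas suffice to recover one fixed $s$-sparse scene by $\ell_1$-minimization. The known guarantees for all scenes at once need at least $s$ random antennas. We construct an array that stably recovers every $s$-sparse scene and has only $O(\sqrt s\log^CN)$ antennas when $N$ is polynomial in $s$. This is optimal up to the logarithmic factor, and exact recovery extends to separated targets off the grid. For the original array of independent uniform antennas we prove the restricted isometry property under the condition $n\geq Cs^{2/3}\log^{10}N$. The main tools are a chaining bound for sampling on random sumsets and a family of hash functions on the integers that can be realized by few Fourier measurements.

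\medskip\noindent
{\bf AMS Subject Classification:} 94A12, 60B20, 65F22, 90C25

\medskip\noindent
{\bf Keywords:} Compressive sensing, inverse scattering, uniform recovery, restricted isometry property, condensers
\end{abstract}

\section{Introduction}

We ask how many antennas are needed to image a sparse collection of distant point targets. Each of $n$ antennas transmits in turn while all of them listen, so there are $n^2$ measurements. One may therefore hope to image $s$ targets with about $\sqrt s$ antennas.

Fannjiang, Strohmer and Yan \cite{FSY} studied this problem for randomly placed antennas and random scenes. H\"ugel, Rauhut and Strohmer \cite{HRS} removed the randomness from the scene. They proved that any fixed $s$-sparse scene on $N$ cells is recovered by $\ell_1$-minimization with high probability once $n^2\geq Cs\log^2N$.

This guarantee is nonuniform: the set of unsuitable arrays depends on the scene, although an array is built once and then has to serve for all scenes. In addition, the error bound in \cite{HRS} is larger by a factor $\sqrt s$ than the usual one in compressive sensing. The restricted isometry property (RIP) would repair both defects, and its validity was left open in \cite{HRS}. The uniform guarantees that we know of for random arrays require $n\gtrsim s$. In that range a single transmitter does just as well.

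In this paper we show that uniform recovery is possible with essentially as few antennas as nonuniform recovery. We construct a partly random array with $\sqrt s\log^CN$ antennas, for $N$ polynomial in $s$, which recovers all $s$-sparse scenes and does not lose the factor $\sqrt s$ in the error. We also prove that the fully random array of \cite{HRS} has the RIP for $s$ up to $n^{3/2}$, apart from logarithmic factors. Whether that particular array has the RIP for $s$ between $n^{3/2}$ and $n^2$ is not settled here.

The difficulty is a shortage of randomness. To the relevant accuracy, an array is described by $O(n\log N)$ bits, while there are $\exp(s\log(N/s))$ supports. A union bound over the scenes therefore breaks down for $s\gg n$. We get around this by letting a deterministic part of the array sort the targets into about $\sqrt s$ buckets. The random part then only has to handle $\sqrt s$ targets at a time.

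Section~\ref{sec:main} contains the model and the main results. Section~\ref{sec:general} collects two deterministic recovery lemmas. In Section~\ref{sec:cond} we estimate the conditioning of all column submatrices of a random scattering matrix. Section~\ref{sec:hash} constructs the hash functions, and Section~\ref{sec:array} turns them into an array. Targets off the grid are treated in Section~\ref{sec:off}.

\section{Problem formulation and main results}\label{sec:main}

\subsection{The imaging model}

We use the far field Born model of \cite{FSY,HRS}. The antennas are located at $b_1,\dots,b_n\in[0,B]^2$ and operate at wavelength $\lambda$. The targets lie in a parallel plane at distance $z_0$, at the transverse positions $r_\ell=r_0+d_0\ell$, where $\ell\in\{0,\dots,N_1-1\}^2$ and $N=N_1^2\geq4$. A vector $x\in\C^N$ of reflectivities produces the echoes $Ax$, where
\[
A_{(j,k),\ell}=\exp\Big(\frac{\pi i}{\lambda z_0}\big(\|r_\ell-b_j\|_2^2+\|r_\ell-b_k\|_2^2\big)\Big),\qquad j,k\in[n]:=\{1,\dots,n\}.
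\]
We assume the aperture condition $\rho:=d_0B/(\lambda z_0)\in\N$.

Put $\ee(y)=e^{2\pi iy}$ and $t_j=d_0((B,B)-b_j)/(\lambda z_0)\in[0,\rho]^2$. Expanding the squares shows that, up to unimodular factors on the rows and on the columns,
\begin{equation}\label{model}
(Ax)_{jk}=\widehat x(t_j+t_k),\qquad \widehat x(t):=\sum_\ell x_\ell\,\ee(\ell\cdot t).
\end{equation}
Such factors affect none of our statements. We therefore work with \eqref{model} and regard an array as a list of points in $\T^2=\R^2/\Z^2$. The \emph{random scattering matrix} of \cite{HRS} corresponds to independent uniform points $t_j$. The letters $C,c$ denote positive universal constants.

\subsection{Uniform recovery in compressive sensing}

Given data $y$ with $\|Ax-y\|_2\leq\eta n$, let $x^\sharp$ be any solution of
\begin{equation}\label{BP}
\min_{z\in\C^N}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\leq\eta n .
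\end{equation}
Let $\sigma_s(x)_1$ be the $\ell_1$-distance from $x$ to the set of $s$-sparse vectors. The nonuniform estimate of \cite{HRS} reads
\begin{equation}\label{old}
\|x-x^\sharp\|_2\leq C\sigma_s(x)_1+C\sqrt s\,\eta .
\end{equation}
The restricted isometry constant of a matrix $\Phi$ is $\delta_s(\Phi)=\max_{|T|\leq s}\|\Phi_T^*\Phi_T-\Id\|_{2\to2}$. If $\delta_{2s}(A/n)\leq1/3$, then \eqref{old} holds for all $x$ with the right hand side divided by $\sqrt s$, see \cite[Theorem 6.12]{FR}. Recovery of all $s$-sparse vectors by $\ell_1$-minimization requires $n^2\geq cs\log(eN/s)$, whatever the array \cite{FPRU}.

For random arrays, coherence estimates give uniform recovery when $n\gtrsim s$, up to logarithmic factors \cite{FSY,RHE}. The RIP of random Fourier matrices \cite{RV}, applied to one transmitter, gives the same range. The matrix $A$ is a Khatri--Rao product. Centered products of this type have the RIP for $s$ close to $n^2$ when the columns are independent \cite{FJ}, but then there are $nN$ random parameters. The RIP results of \cite{DR} for MIMO radar draw on random waveforms. Nested arrays \cite{PV} produce about $n^2$ consecutive samples, but these cover only a small part of the aperture when $N\gg n^2$.

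\subsection{Main results}

For $2\leq s\leq N$ we set
\begin{equation}\label{Lambda}
a=2+\frac{\log N}{\log s},\qquad \Lambda=a^{C\log a}\log^CN,
\end{equation}
with a sufficiently large universal constant $C$.

\begin{theorem}\label{thm:main}
There is a random array with $n\leq\Lambda\sqrt s$ antennas such that the following holds with probability at least $1-1/N$. For all $x\in\C^N$, $\eta\geq0$ and $y$ with $\|Ax-y\|_2\leq\eta n$, every solution of \eqref{BP} satisfies
\begin{equation}\label{new}
\|x-x^\sharp\|_2\leq\frac{\sigma_s(x)_1}{\sqrt s}+\Lambda\eta .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] If $N$ is bounded by a fixed power of $s$, then $\Lambda=O(\log^CN)$. This remains true as long as $a\leq\exp(\sqrt{\log\log N})$. In all cases $\log\Lambda=O((\log\log N)^2)$.
\item[(b)] Without noise, every $s$-sparse scene is recovered exactly. By the lower bound quoted above, the number of antennas is optimal up to the factor $\Lambda$.
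\item[(c)] The array consists of independent uniform points together with random translates of deterministic patterns. We do not claim that it has the RIP. The constant $C$ given by the proof is far too large for practical use.
\end{itemize}
\end{remark}

One ingredient of the proof also gives a partial answer to the RIP question of \cite{HRS}.

\begin{theorem}\label{thm:rip}
Let $A$ be the random scattering matrix with $2\leq n\leq N$, let $s\in[N]$ and let $\varepsilon\in(0,1)$. With probability at least $1-\varepsilon$,
\[
\delta_s(A/n)\leq C\log^{10}(N/\varepsilon)\Big(\frac{\sqrt s}{n}+\frac{s}{n^{3/2}}\Big).
\]
In particular, $n\geq Cs^{2/3}\log^{10}(N/\varepsilon)$ independent uniform antennas suffice for uniform stable recovery.
\end{theorem}

Finally, the grid can be dispensed with. We measure target positions in units of $d_0$ and let the scene be a complex measure $x$ on $D=[0,N_1]^2$. The echoes are again given by \eqref{model}, now with $\widehat x(t)=\int\ee(\omega\cdot t)\,dx(\omega)$ and $t_j\in[0,\rho]^2$.

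\begin{theorem}\label{thm:off}
Let $\rho\geq2$. There are a universal constant $\Delta$ and an array with $n\leq\Lambda\sqrt s$ antennas with the following property. Every measure supported on at most $s$ points of $D$ at mutual distance at least $\Delta$ is the unique minimizer of the total variation norm among the measures on $D$ with the same echoes.
\end{theorem}

\section{Stable recovery from a norm inequality}\label{sec:general}

The two lemmas of this section are standard, compare \cite[Chapters 4 and 6]{FR}.

\begin{lemma}\label{lem:nsp}
Suppose that $n\leq\Lambda\sqrt s$ and
\begin{equation}\label{key}
\|v\|_2\leq\frac{\|v\|_1+\|Av\|_2}{4\sqrt s}\qquad\text{for all }v\in\C^N.
\end{equation}
Then \eqref{new} holds for all $x$, $\eta$ and $y$ with $\|Ax-y\|_2\leq\eta n$.
\end{lemma}

\begin{proof}
Let $v=x^\sharp-x$, and let $S$ index the $s$ largest entries of $x$. From $\|x^\sharp\|_1\leq\|x\|_1$ we get
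$\|v\|_1\leq2\|v_S\|_1+2\sigma_s(x)_1\leq2\sqrt s\|v\|_2+2\sigma_s(x)_1$. Also $\|Av\|_2\leq2\eta n$. Now \eqref{key} gives $\|v\|_2\leq(\sigma_s(x)_1+\eta n)/\sqrt s$.
\end{proof}

\begin{lemma}\label{lem:local}
If $\delta_{2k}(\Phi)\leq\delta\leq1/2$, then for all $z\in\C^N$ and $|S|\leq k$,
\[
\|z_S\|_1\leq3\sqrt k\,\|\Phi z\|_2+2\delta\|z\|_1 .
\]
\end{lemma}

\begin{proof}
Split $z$ into pieces $z^0,z^1,\dots$ of $k$ entries each, in order of decreasing modulus. Then $\sum_{j\geq1}\|z^j\|_2\leq\|z\|_1/\sqrt k$, and
\[
\|z^0\|_2^2=\langle\Phi z^0,\Phi z\rangle-\sum_{j\geq0}\langle z^0,(\Phi^*\Phi-\Id)z^j\rangle
\leq\|z^0\|_2\Big(\sqrt{1+\delta}\,\|\Phi z\|_2+\delta\|z^0\|_2+\frac{\delta\|z\|_1}{\sqrt k}\Big).
\]
Rearrange and use $\|z_S\|_1\leq\sqrt k\|z^0\|_2$.
\end{proof}

\section{Conditioning of all submatrices}\label{sec:cond}

For a Hermitian $N\times N$ matrix $Y$, let $\sn Yk$ be the supremum of $|x^*Yx|$ over the set $\Sigma_k$ of $k$-sparse unit vectors. Let $X(t)$ be the matrix with zero diagonal and off-diagonal entries $X(t)_{\ell\ell'}=\ee((\ell'-\ell)\cdot t)$. With $\circ$ denoting the entrywise product,
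\[
|\widehat x(t)|^2=x^*(\Id+X(t))x,\qquad X(t)\circ X(t')=X(t+t').
\]
Let $t_1,\dots,t_n,t_1',\dots,t'_{n'}$ be independent and uniform in $\T^2$, where $n'\leq n$. Put
\[
H=\frac1n\sum_iX(t_i),\qquad H'=\frac1{n'}\sum_jX(t_j'),\qquad
\Phi_{n,n'}\,x=\frac1{\sqrt{nn'}}\big(\widehat x(t_i+t_j')\big)_{i,j}.
\]
Then $\E X(t_i)=0$ and $\delta_k(\Phi_{n,n'})=\sn{H\circ H'}k$. Throughout this section $L\geq\max\{2,\log(Nn)\}$, and $\E_LZ:=(\E|Z|^L)^{1/L}$.

\begin{theorem}\label{thm:product}
If $k\leq2\sqrt{nn'}$, then $\E_L\,\delta_k(\Phi_{n,n'})\leq CL^{10}\sqrt{k/(nn')}$.
\end{theorem}

\subsection{Auxiliary results}

We may assume $k\leq N$. We use three known results.

The first is the lemma of Rudelson and Vershynin \cite{RV}, see \cite[Lemma 12.36]{FR}. For fixed $u_1,\dots,u_m\in\T^2$ and independent random signs $\epsilon_j$,
\begin{equation}\label{RV}
\E\Big\|\sum_j\epsilon_j(\Id+X(u_j))\Big\|_{(k)}\leq C\log^2(Nm)\sqrt k\,\Big\|\sum_j(\Id+X(u_j))\Big\|_{(k)}^{1/2}.
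\end{equation}
The hypothesis $k\leq m$ in \cite{FR} is removed by appending zero vectors.

The second is \cite[Theorem 6.20]{LT}. If $Y_j$ are independent centered random vectors in a normed space and $\|Y_j\|\leq b$, then
\begin{equation}\label{HJ}
\E_L\Big\|\sum_jY_j\Big\|\leq CL\Big(\E\Big\|\sum_jY_j\Big\|+b\Big).
\end{equation}
Symmetrization and \eqref{RV} give $\E\sn Hk\leq CL^2\sqrt{k/n}\,(1+\E\sn Hk)^{1/2}$. Since $\sn{X(t)}k\leq k$, inequality \eqref{HJ} then yields
\begin{equation}\label{single}
\E_L\sn Hk\leq CL^5\big(\sqrt{k/n}+k/n\big).
\end{equation}
The same bound holds for $H'$ with $n'$ in place of $n$.

The third concerns Talagrand's functionals $\gamma_1,\gamma_2$. Let $\mathcal Z$ be a class of real functions of mean zero on $\T^2$ that contains $0$. Bernstein's inequality and \cite[Theorem 2.2.23]{Ta} give
\begin{equation}\label{chain}
\E\sup_{Z\in\mathcal Z}\Big|\frac1n\sum_iZ(t_i)\Big|\leq C\Big(\frac{\gamma_2(\mathcal Z,L_2)}{\sqrt n}+\frac{\gamma_1(\mathcal Z,L_\infty)}{n}\Big).
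\end{equation}
Here $\gamma_1\leq C\int_0^\infty\log\mathcal N(u)\,du$, with $\mathcal N$ the covering number. By the majorizing measure theorem \cite[Theorem 2.4.1]{Ta}, $\gamma_2$ is comparable to the expected supremum of a Gaussian process with the given metric.

\subsection{Proof of Theorem \ref{thm:product}}

Condition on $H'$ and set
\[
\mu=\max_{\ell,\ell'}|H'_{\ell\ell'}|,\qquad\kappa=\sn{H'}k,\qquad H_t=X(t)\circ H'.
\]
The matrix $H_t$ is a conjugate of $H'$ by a diagonal unitary matrix, so it has the same parameters $\mu$ and $\kappa$. We apply \eqref{chain} to the class $\mathcal Z$ of functions $Z_x(t)=x^*H_tx$, $x\in\Sigma_k$. They have mean zero, and $Z_x=0$ if $x$ is a coordinate vector.

Let $\mathcal T\subset\T^2$ be the grid of mesh $1/(20N_1)$. For a trigonometric polynomial of degree less than $N_1$ in each variable, the mean square over $\mathcal T$ equals that over $\T^2$. By Bernstein's bound on the derivative, its supremum is at most twice its maximum on $\mathcal T$.

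\emph{The $\gamma_2$-functional.} The Gaussian process $|\mathcal T|^{-1/2}\sum_{t\in\mathcal T}g_t|\widehat x(t)|^2$ induces the $L_2$-metric on $\{|\widehat x|^2:x\in\Sigma_k\}$. Since $\sum_{t\in\mathcal T}X(t)=0$, the contraction principle and \eqref{RV} bound its expected supremum by $CL^2\sqrt k\,\E\max_t|g_t|\leq CL^3\sqrt k$. The entry $H'_{\ell\ell'}$ depends only on $\ell'-\ell$. Hence $|\widehat x|^2\mapsto Z_x$ is a Fourier multiplier of norm at most $\mu$ on $L_2$, and
\begin{equation}\label{g2}
\gamma_2(\mathcal Z,L_2)\leq CL^3\mu\sqrt k .
\end{equation}

\emph{The $\gamma_1$-functional.} We apply Maurey's empirical method to both arguments of the quadratic form. Let $x\in\Sigma_k$ be supported in $T$, $|T|=k$, and let $1\leq M\leq k$. Draw $\ell\in T$ with probability $p_\ell=(|x_\ell|^2+1/k)/2\geq|x_\ell|/\sqrt k$, and form the vector whose only nonzero entry is $x_\ell/p_\ell$ at position $\ell$. Let $x'$ be the average of $M$ independent such vectors. It is $M$-sparse, $\E x'=x$ and $\|x'\|_1\leq\sqrt k$. For any given collection of $O(N^2)$ vectors $w$, Bernstein's inequality provides a realization such that each of them satisfies
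\begin{equation}\label{maurey}
|\langle w,x'-x\rangle|\leq CL\Big(\frac{\|w_T\|_2}{\sqrt M}+\frac{\sqrt k\,\|w\|_\infty}{M}\Big).
\end{equation}
Take for $w$ the vectors $H_tx$ and the columns of $H_t$, for $t\in\mathcal T$. We obtain
\[
|x^*H_t(x'-x)|\leq CL\Big(\frac\kappa{\sqrt M}+\frac{\mu k}M\Big),\qquad\|H_t(x'-x)\|_\infty\leq CL\mu\sqrt{k/M}.
\]
Consequently $w=H_tx'$ satisfies $\|w_T\|_2\leq\kappa+CL\mu k/\sqrt M$ and $\|w\|_\infty\leq\mu\sqrt k$. Choose a second realization $x''$ for which \eqref{maurey} holds with these vectors. Then
\[
\sup_{t\in\T^2}|Z_x(t)-(x'')^*H_tx'|\leq CL^2\Big(\frac\kappa{\sqrt M}+\frac{\mu k}M\Big).
\]

For $\theta\leq1$, the $j$-sparse vectors in the $\ell_1$-ball of radius $\sqrt k$ have a $\theta\sqrt k$-net in $\ell_1$ of size at most $N^j(3/\theta)^{2j}$. Moving both arguments to this net changes the form by at most $2\theta\mu k$. For $M\leq k$ we apply this to $x',x''$ with $j=M$ and $\theta=1/N$. For $M>k$ we apply it to $x$ itself with $j=k$ and $\theta=N^{-M/k}$. In both cases $\log\mathcal N(u_M)\leq CML$, where
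\[
u_M=CL^2\Big(\frac\kappa{\sqrt M}+\frac{\mu k}M\Big)\quad(M\leq k),\qquad u_M=C\mu kN^{-M/k}\quad(M>k).
\]
The diameter of $\mathcal Z$ is at most $u_1$. Summing over $M=1,2,4,\dots$ gives
\begin{equation}\label{g1}
\gamma_1(\mathcal Z,L_\infty)\leq CL\sum_MMu_M\leq CL^4(\kappa\sqrt k+\mu k).
\end{equation}

\emph{Conclusion.} By \eqref{HJ} and \eqref{chain}--\eqref{g1}, we have conditionally on $H'$
\[
\E_L\sn{H\circ H'}k\leq CL^5\Big(\mu\sqrt{\frac kn}+\frac{\kappa\sqrt k+\mu k}{n}\Big).
\]
Hoeffding's inequality gives $\E_L\mu\leq C\sqrt{L/n'}$, and $\E_L\kappa$ is bounded by \eqref{single}. Therefore
\[
\E_L\sn{H\circ H'}k\leq CL^{10}\sqrt{\frac k{nn'}}\Big(1+\sqrt{\frac kn}+\frac k{\sqrt{nn'}}\Big).
\]
The last factor is bounded because $k\leq2\sqrt{nn'}\leq2n$.\qed

\subsection{Proof of Theorem \ref{thm:rip}}

Take $L=2\log(N/\varepsilon)$ and suppose first that $s\leq n$. We have
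\[
Y:=\frac1{n^2}A^*A-\Id=\frac1{n^2}\sum_jX(2t_j)+\frac1{n^2}\sum_{i\neq j}X(t_i)\circ X(t_j).
\]
The first term is distributed as $H/n$ and is covered by \eqref{single}. The second sum is four times the average, over all $S\subset[n]$, of the sums restricted to $i\in S$, $j\notin S$. In each restricted sum we may replace $t_j$ by $t_j'$. The result is a conditional expectation of $n^2H\circ H'$ with $n'=n$. Jensen's inequality and Theorem~\ref{thm:product} now give $\E_L\sn Ys\leq CL^{10}\sqrt s/n$.

For $s>n$ we pass to a smaller order, as in \cite{KZ}. Split $x\in\Sigma_s$ into at most $4s/n$ disjointly supported pieces $x^j$ with at most $n/2$ entries each. Then
\[
|x^*Yx|\leq\sn Yn\Big(\sum_j\|x^j\|_2\Big)^2\leq\frac{4s}n\sn Yn ,
\]
so $\E_L\sn Ys\leq CL^{10}s/n^{3/2}$. Markov's inequality completes the proof.\qed

\section{Hashing with few rounding operations}\label{sec:hash}

Cheraghchi and Indyk \cite{CI} realized linear hash functions over $\mathbb F_2$ by Walsh--Hadamard measurements. As noted in \cite{LN}, their method does not extend to cyclic Fourier measurements. We will see in Section~\ref{sec:array} that a hash function on the integers can be realized at the price of a constant factor for each rounding operation in its definition. We can thus afford $O(\log\log N)$ roundings, which is far too few to access the digits of an integer individually.

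In this section intervals consist of integers, and $\lg=\log_2$.

\begin{definition}\label{def:rank}
A map $h:\Z\to\Z$ has \emph{rank} at most $r$ if $h(\ell)=f(\ell,w_1,\dots,w_r)$, where
\[
w_i=\lfloor f_i(\ell,w_1,\dots,w_{i-1})\rfloor,
\]
the $f_i$ are real linear forms, and $f$ is a linear form with integer coefficients.
\end{definition}

Rank is subadditive under composition and under integer linear combinations. Reduction modulo an integer has rank at most one.

\begin{theorem}\label{thm:hash}
Let $K\geq2$ be a power of two, $a_K=2+\log N/\log K$, and $\Gamma\geq a_K^{C\log a_K}\log^CN$. There is a family $\HH_K$ of at most $\Gamma$ maps $\Z\to[0,K)$, each of rank at most $\lg\Gamma$, with the following property. For every $T\subset[0,N)$ with $|T|\geq K^{5/4}$, some $h\in\HH_K$ takes at least $K/\Gamma$ values at least $|T|/(\Gamma K)$ times each on $T$.
\end{theorem}

We follow the strategy of repeated condensing \cite{RSW}.

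\begin{definition}
A \emph{condenser} $(m,k)\to(m',k')$ of \emph{cost} $\chi$ is a family of at most $2^\chi$ maps $\Z\to[0,2^{m'})$ of rank at most $\chi$ such that every $T\subset[0,2^m)$ with $|T|\geq2^k$ satisfies $|h(T)|\geq2^{k'}$ for some member $h$.
\end{definition}

The parameters need not be integers. Condensers can be composed, and their costs add. Reduction modulo an integer $M\leq2^m$ has fibers of size at most $2^{m+1}/M$. It therefore shortens the length to $\lg M$ and increases the \emph{deficiency} $m-k$ by at most one. We call this \emph{truncation}.

\subsection{Hashing digit by digit}

Our basic operation applies one small matrix to all digit positions at once. Its analysis combines the leftover hash lemma \cite{ILL} with the chain rule, as for block sources \cite{NZ} and in the local entropy averages of Hochman and Shmerkin \cite{HS}. Carries do no harm, because we condition on all lower digits.

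Let $p$ be a prime. We cut the base $p$ expansion of an integer in $[0,p^{Rd})$ into $d$ \emph{columns} $X_1,\dots,X_d\in[0,p^R)$. Let $X_c(j)$ be digit $j$ of column $c$, with $X_c(j)=0$ for $j\notin[0,R)$. Given shifts $\tau\in\Z^d$, a matrix $\pi\in[0,p)^{u\times d}$ with $u\leq d$, and $R'\in\N$, put
\begin{equation}\label{basic}
h_{\tau,\pi}(X)=\pi\,\big(\lfloor p^{-\tau_c}X_c\rfloor\big)_{c\in[d]}\bmod p^{R'} .
\end{equation}
We concatenate the $u$ components to an integer in $[0,p^{uR'})$. This map has rank at most $3d$.

Let $X$ be uniform on a set $T$. For a random variable $V$ and a $\sigma$-algebra $\F$, let $\iota(V|\F)$ be the random variable obtained by evaluating $-\log_p\P(V=v|\F)$ at $v=V$. If $Q$ is an $\F$-measurable probability distribution on the possible values of $V$, then $\E[Q(V)p^{\iota(V|\F)}]\leq1$. Hence
\begin{equation}\label{info}
\P\big(\iota(V|\F)>-\log_pQ(V)+y\big)\leq p^{-y}.
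\end{equation}
Define
\[
\alpha_c(j)=\iota\big(X_c(j)\,\big|\,X_c(j'),\,j'<j\big),\qquad
\beta_c(j)=\iota\big(X_c(j)\,\big|\,X_c(j'),\,j'<j;\ X_{c'},\,c'\neq c\big).
\]
These random variables do not depend on $\tau$. We will use the following counting fact: given the other columns and the lower digits of column $c$, at most $p^\gamma$ values of $X_c(j)$ lead to $\beta_c(j)<\gamma$.

For fixed $\tau$, \emph{row} $i$ is the vector $V_i=(X_c(i+\tau_c))_{c\in[d]}$. Let $\F_i$ be generated by all digits $X_c(j)$ with $j<i+\tau_c$, and put $I_i=\iota(V_i|\F_i)$.

\begin{lemma}\label{lem:rows}
For every $\tau$ and $i$,
\begin{equation}\label{compare}
\P\Big(I_i>\sum_c\alpha_c(i+\tau_c)+1\Big)\leq\frac1p,\qquad
\P\Big(I_i<\sum_c\beta_c(i+\tau_c)-1\Big)\leq d\,p^{-1/d}.
\end{equation}
For uniformly random $\pi$,
\begin{equation}\label{lhl}
\E_\pi\log_p|h_{\tau,\pi}(T)|\geq\sum_{i=0}^{R'-1}\E\,\phi_u(I_i),\qquad
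\phi_u(I):=-\log_p\big(p^{-I}+(1-p^{-I})p^{-u}\big).
\end{equation}
The function $\phi_u$ is nonnegative, and $\phi_u(I)\geq\min\{I,u\}-2/p$ if $|I-u|\geq1$.
\end{lemma}

\begin{proof}
The first bound in \eqref{compare} is \eqref{info}, with $Q$ the product of the conditional laws that define the $\alpha_c$. For the second, the chain rule writes $I_i=\sum_cg_c$, where $g_c$ is the information of $X_c(i+\tau_c)$ given $\F_i$ and the earlier entries of the row. The conditioning in $\beta_c(i+\tau_c)$ is finer than this. So \eqref{info} gives $\P(\beta_c(i+\tau_c)>g_c+1/d)\leq p^{-1/d}$, and we take a union bound.

Let $Y$ be the vector \eqref{basic}. Its digits below position $i$ are $\F_i$-measurable. Its digits at position $i$ equal $\pi V_i$ plus an $\F_i$-measurable carry, modulo $p$. Hence the Shannon entropy of $Y$ in base $p$ is at least $\sum_i\E\,\iota(\pi V_i\bmod p\,|\,\F_i)$. It is also at most $\log_p|h_{\tau,\pi}(T)|$. For a fixed outcome with row $v$, the mean over $\pi$ of $\P(\pi V_i\equiv\pi v\,|\,\F_i)$ is $p^{-I_i}+(1-p^{-I_i})p^{-u}$. Jensen's inequality gives \eqref{lhl}. The last assertion follows from $\log_p(1+1/p)\leq2/p$.
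\end{proof}

The shifts serve to keep exceptional digits of different columns out of the same row.

\begin{lemma}\label{lem:shifts}
Let $W\in[R]$ and $\epsilon\in(0,1)$. There is a list of at most $C\epsilon^{-2}\log(2dR)$ vectors $\tau\in[0,W)^d$ such that, for all $c\neq c'$ and all $S,S'\subset[0,R)$, the average over the list satisfies
\[
\E_\tau|(S-\tau_c)\cap(S'-\tau_{c'})|\leq\frac{|S||S'|}W+\epsilon R .
\]
\end{lemma}

\begin{proof}
By Fourier expansion modulo $2R$, the cardinality equals $\sum_{\nu=0}^{2R-1}z_\nu\,\ee(\nu(\tau_c-\tau_{c'})/2R)$ with coefficients satisfying $\sum|z_\nu|\leq\sqrt{|S||S'|}\leq R$. For $\tau$ uniform on $[0,W)^d$ its mean is at most $|S||S'|/W$. By Hoeffding's inequality, some list of the stated length reproduces the means of all these at most $2Rd^2$ exponentials to within $\epsilon$.
\end{proof}

\subsection{Three condensers}

We treat separately the cases in which the rate $k/m$ is small, moderate, or close to one. In each case the family consists of the maps \eqref{basic} for all $\pi$ and for the specified shifts. It suffices to bound the average of the right hand side of \eqref{lhl} over these shifts.

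\begin{lemma}\label{lem:low}
There are constants $C_0,\varrho_0>0$ with $4C_0\varrho_0\leq1$ such that, for $1\leq k\leq\varrho_0m$, there is a condenser $(m,k)\to(m/2,(1-C_0k/m)k)$ of cost $O(\lg(m/k)+\lg\lg m)$.
\end{lemma}

\begin{proof}
Let $\varrho=k/m$ and choose a prime $p\in[\varrho^{-2},2\varrho^{-2}]$. Take
\[
d=40,\qquad u=5,\qquad R=\lceil m/(40\lg p)\rceil,\qquad R'=2R.
\]
The output length $10R\lg p$ is at most $m/2$ if $\varrho_0$ is small, because $m\geq1/\varrho$. We use the list of Lemma~\ref{lem:shifts} with $W=R$ and $\epsilon=\varrho^2$, and subtract $R$ from every shift. The cost is as stated.

We may assume $2^k\leq|T|\leq2^{k+1}$. Since $\F_0$ is trivial and $\F_{2R}$ determines $X$, we have $\sum_iI_i=\log_p|T|$. For every outcome, $\sum_j\alpha_c(j)\leq\log_p|T|$. Thus $S_c=\{j:\alpha_c(j)>1/d\}$ has at most $C\varrho R$ elements. By Lemma~\ref{lem:shifts}, on average at most $C\varrho^2R$ rows have $i+\tau_c\in S_c$ for two different columns.

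In any other row, $\sum_c\alpha_c(i+\tau_c)\leq3$ unless some term exceeds $2$. By \eqref{info} with uniform $Q$, the latter has probability at most $d/p$. Together with \eqref{compare}, this shows that the expected number of rows with $I_i>4$ is at most $C\varrho^2R$. Again by \eqref{info}, $\E(I_i-d-1)_+\leq2/p$. Therefore
\[
\E_\tau\sum_i\E\,\phi_5(I_i)\geq\log_p|T|-\frac{4R}p-\E_\tau\sum_i\E\big[I_i1_{\{I_i>4\}}\big]\geq\log_p|T|-C\varrho^2R .
\]
Measured in bits, the loss is $C\varrho^2R\lg p\leq C_0\varrho k$. Finally decrease $\varrho_0$ if necessary.
\end{proof}

\begin{lemma}\label{lem:mid}
Fix $\varrho,\delta\in(0,1)$. For all large $m$ there is a condenser $(m,\varrho m)\to(m',(1-\delta)m')$ with $c'm\leq m'\leq m$ and cost at most $C'\lg m$, where $c',C'>0$ depend only on $\varrho$ and $\delta$.
\end{lemma}

\begin{proof}
Let $\gamma=\varrho/10$. Choose a large integer $d_1$ and then a large prime $p$, both depending only on $\varrho$ and $\delta$. Cut the input into $d_1$ columns of $R=\lceil m/(d_1\lg p)\rceil$ digits. For large $m$ we have $|T|\geq p^{5\gamma Rd_1}$.

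For $U\subset[d_1]$, let $T_U$ be the projection of $T$ to the columns in $U$. Choose $U$ to maximize $|T_U|p^{-4\gamma R|U|}$. Comparison with $[d_1]$ gives $d:=|U|\geq\gamma d_1$. Comparison with $U\setminus\{c\}$ gives $|T_{U\setminus\{c\}}|\leq p^{-4\gamma R}|T_U|$ for $c\in U$.

Let $X$ be uniform on $T_U$, and call digit $j$ of column $c$ \emph{good} if $\beta_c(j)\geq\gamma$. Given the other columns, the counting fact shows that at most $2^Rp^{2\gamma R}\leq p^{3\gamma R}$ values of $X_c$ have fewer than $\gamma R$ good digits. Hence every column has at least $\gamma R$ good digits, except with probability $d_1p^{-\gamma R}$.

Take $u=1$ and $R'=\lfloor\gamma R/2\rfloor$, and let $\tau$ be uniform on $[0,R)^d$. For a nonexceptional outcome and $0\leq i<R'$, the entries of row $i$ are good independently, each with probability at least $\gamma/2$. If $d_1$ is large, then at least $3/\gamma$ of them are good with probability at least $1-\delta/4$. If $p$ and $m$ are large, \eqref{compare} now gives $I_i\geq2$ with probability at least $1-\delta/2$. So the average of \eqref{lhl} is at least $(1-\delta/2)(1-2/p)R'\geq(1-\delta)R'$. The output length is $m'=R'\lg p$. The family of all choices of $U,\tau,\pi$ has at most $(2Rp)^{d_1}$ members, each of rank at most $3d_1$.
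\end{proof}

\begin{lemma}\label{lem:high}
There is a constant $C_1$ with the following property. Let $d\geq8$ be an integer, $C_1d^7\leq\delta^{-1/2}$ and $\delta m\geq5d\lg(1/\delta)$. Then there is a condenser
\[
(m,(1-\delta)m)\to(m',(1-\delta^{3/2})m'),\qquad(1-6/d)m\leq m'\leq m,
\]
of cost $O(d^3\lg(1/\delta)+\lg\lg m)$.
\end{lemma}

\begin{proof}
Choose a prime $p\in[\delta^{-4d},2\delta^{-4d}]$, so that $\lg p\leq\delta m$. Put
\[
R=\lfloor m/(d\lg p)\rfloor,\qquad W=\lfloor R/d\rfloor,\qquad R'=R-W,\qquad u=d-4.
\]
We use the list of Lemma~\ref{lem:shifts} with $\epsilon=\delta^2$. The cost is as stated. The assumptions give $\delta Rd\geq1/2$, $W\geq R/(2d)$ and $Rd\lg p\geq(1-1/d)m$. Thus $m'=uR'\lg p\geq(1-6/d)m$.

After truncation modulo $p^{Rd}$ we have $|T|\geq p^{Rd-E}$, where $E=4\delta Rd\geq1$. Let
\[
S_c=\{j\in[0,R):\beta_c(j)<1-1/d\},\qquad\sigma=\lceil4dE\rceil\leq17d^2\delta R .
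\]
By the counting fact, a prescribed set of $\sigma$ positions lies in $S_c$ for at most $p^{Rd-\sigma/d}$ elements of $T$. Moreover $\binom R\sigma\leq(e/\delta)^\sigma\leq p^{\sigma/(2d)}$. It follows that
\[
\P(|S_c|\geq\sigma)\leq p^{E-\sigma/(2d)}\leq1/p .
\]
By Lemma~\ref{lem:shifts}, the expected number of rows with $i+\tau_c\in S_c$ for two different columns is at most
\[
\frac{Rd}p+d^2\Big(\frac{\sigma^2}W+\delta^2R\Big)\leq Cd^7\delta^2R .
\]
In every other row with $0\leq i<R'$ we have $\sum_c\beta_c(i+\tau_c)\geq(d-1)(1-1/d)\geq d-2$. By \eqref{compare}, the expected number of rows with $I_i<d-3=u+1$ is therefore at most $Cd^7\delta^2R'$. So the average of \eqref{lhl} is at least $(1-Cd^7\delta^2)uR'$. This is at least $(1-\delta^{3/2})uR'$ if $C_1$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hash}}

We first compose the three condensers.

\begin{lemma}\label{lem:all}
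There is a constant $c_0>0$ such that, for $k\geq1$ and every integer $0\leq m\leq c_0k$, there is a condenser $(\lg N,k)\to(m,m-\chi)$ of cost
\[
\chi=C\big(\lg\lg N+\lg^2a'\big),\qquad a'=2+\frac{\lg N}k .
\]
\end{lemma}

\begin{proof}
For bounded $k$ a constant map suffices, and for $k>\lg N$ there is nothing to prove. Otherwise, apply Lemma~\ref{lem:low} as long as the current length is at least $k/\varrho_0$. The lengths are halved at each step, so the relative losses sum to at most $2C_0\varrho_0\leq1/2$. There are $O(\lg a')$ steps, each of cost $O(\lg a'+\lg\lg\lg N)$, and the total is $O(\lg^2a'+\lg\lg N)$. We arrive at the parameters $(k/\varrho_0,k/2)$.

Next, Lemma~\ref{lem:mid} leads to $(m_0,(1-\delta_0)m_0)$ with $ck\leq m_0\leq Ck$, where $\delta_0$ is a small universal constant.

Put $\delta_j=\delta_0^{(3/2)^j}$. Let $J$ be the first index with $\delta_Jm_0\leq C_2\lg m_0$, where $C_2$ is a large constant. For $0\leq j<J$ we apply Lemma~\ref{lem:high} with $\delta=\delta_j$ and
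\[
d=d_j:=48\min\{j+1,J-j\}^2 .
\]
Since $\sum_j6/d_j\leq1/2$, all lengths stay above $m_0/2$. The first hypothesis of that lemma holds for all $j$ if $\delta_0$ is small, because $d_j\leq48(j+1)^2$. Furthermore $\lg(1/\delta_j)\leq(2/3)^{J-1-j}\lg m_0$, whence
\[
\sum_{j<J}d_j^3\lg(1/\delta_j)\leq C\lg m_0 ,
\]
with $C$ independent of $C_2$. This gives the second hypothesis if $C_2$ is large. As $J=O(\lg\lg m_0)$, it also bounds the total cost by $O(\lg m_0)$. The final deficiency is at most $C_2\lg m_0$. A truncation modulo $2^m$ finishes the proof.
\end{proof}

Now write $K=2^M$ and set $k=M/8$ and $J=\lceil16/c_0\rceil$. Let $\chi\geq1$ be as in Lemma~\ref{lem:all}. By the assumption on $\Gamma$ we have $\lg\Gamma\geq8(2J\chi+1)$. If $M\leq8(2J\chi+1)$, a constant map therefore proves the theorem. Otherwise write $M=m_1+\dots+m_J$ with integers $0\leq m_i\leq c_0k$, and let $\mathcal C_i$ be the condenser of Lemma~\ref{lem:all} with output length $m_i$.

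We claim that, if $U\subset[0,N)$ and $|U|\geq2^{k+1}$, then some $h\in\mathcal C_i$ has at least $2^{m_i-\chi}$ fibers in $U$ of size at least $|U|2^{-m_i-2\chi}$. Indeed, delete from $U$ every smaller fiber of every member of $\mathcal C_i$. This removes at most $2^{-\chi}|U|\leq|U|/2$ elements. The condenser property, applied to the remaining set, proves the claim.

By induction on $i$ we find $h_1\in\mathcal C_1,\dots,h_i\in\mathcal C_i$ such that the map $(h_1,\dots,h_i)$ has at least $2^{M_i-2i\chi}$ fibers in $T$ of size at least $|T|2^{-M_i-2i\chi}$, where $M_i=m_1+\dots+m_i$. For the induction step, note that these fibers have at least $2^{M/4-2J\chi}\geq2^{k+1}$ elements. Apply the claim to each of them, and choose the map $h_{i+1}$ that occurs most often. It serves at least a fraction $2^{-\chi}$ of the fibers.

The concatenations of the maps $(h_1,\dots,h_J)\in\mathcal C_1\times\dots\times\mathcal C_J$ form a family of at most $2^{J\chi}$ maps into $[0,K)$, each of rank at most $J\chi$. This is the required family.\qed

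\section{Uniform recovery of scatterers on the grid}\label{sec:array}

\subsection{From hash functions to antenna patterns}

We identify the grid with $\{0,\dots,N-1\}$ through $\ell\mapsto\ell_1+N_1\ell_2$. A frequency $\omega\in\T$ then corresponds to the point $(\omega,N_1\omega)\in\T^2$.

\begin{lemma}\label{lem:pattern}
Let $h:\Z\to\{0,\dots,K-1\}$ have rank at most $r$. There are a list $\Omega_h$ of at most $2^rK$ points of $\T^2$ and functions $g_0,\dots,g_{K-1}\geq0$ on the grid such that $\sum_bg_b=1$, $g_{h(\ell)}(\ell)\geq4^{-r}$, and
\begin{equation}\label{bessel}
\sum_b\Big|\sum_\ell g_b(\ell)z_\ell\Big|^2\leq\frac1K\sum_{\omega\in\Omega_h}|\widehat z(\omega)|^2\qquad\text{for all }z\in\C^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(y)=(\sin(\pi y)/(\pi y))^2$. Poisson summation gives, for $0\leq\theta<1$,
\begin{equation}\label{poisson}
\sum_{w\in\Z}F(y-w)\ee(\theta w)=(1-\theta)\ee(\theta y)+\theta\,\ee((\theta-1)y).
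\end{equation}
In particular, $w\mapsto F(y-w)$ is a probability distribution on $\Z$. We replace the roundings in Definition~\ref{def:rank} by random ones. Given $W_1,\dots,W_{i-1}$, let $W_i=w$ with probability $F(f_i(\ell,W_1,\dots,W_{i-1})-\frac12-w)$. Define
\[
g_b(\ell)=\P\big(f(\ell,W_1,\dots,W_r)\equiv b\bmod K\big).
\]
Since $F\geq1/4$ on $[-\frac12,\frac12]$, all roundings agree with the true ones with probability at least $4^{-r}$.

For $0\leq j<K$ we have $\sum_bg_b(\ell)\ee(jb/K)=\E\,\ee(jf(\ell,W_1,\dots,W_r)/K)$. Integrate out $W_r,\dots,W_1$ in turn by means of \eqref{poisson}. Each step replaces the exponential of a linear form by two such exponentials, with constant coefficients whose moduli sum to one. Hence
\[
\sum_bg_b(\ell)\ee(jb/K)=\sum_{\nu=1}^{2^r}c_{j\nu}\,\ee(\omega_{j\nu}\ell),\qquad\sum_\nu|c_{j\nu}|\leq1 .
\]
Let $\Omega_h$ list the points corresponding to all the $\omega_{j\nu}$. Parseval's identity modulo $K$ and the Cauchy--Schwarz inequality give \eqref{bessel}.
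\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The idea of hashing coordinates into buckets and applying an uncertainty principle within each bucket goes back to Indyk's embeddings of $\ell_2$ into $\ell_1$ \cite{In}. Here the receivers do the hashing.

\emph{The array.} Fix $\Gamma=a^{C\log a}\log^CN$ so that Theorem~\ref{thm:hash} applies for all powers of two $K\geq s^{1/4}$. Let $L=C_3\log N$, and let $q$ be the least power of $16$ with
\[
q\geq C_4\Gamma^4L^{11}\sqrt s .
\]
The constant $C_4$ is chosen below, independently of $C_3$. We then take $C_3\geq3$ so large that $L\geq\log(Nq)$. Let $\HH_1$ consist of the zero map, and draw independent uniform points $t_i,t_i'\in\T^2$, $i\in[q]$. The array consists of $t_1,\dots,t_q$ and of the points
\[
t_j'+\omega,\qquad K\in\{1,\sqrt q,q\},\quad j\in[q/K],\quad h\in\HH_K,\quad\omega\in\Omega_h .
\]
It has $n\leq(1+3\Gamma^2)q\leq\Lambda\sqrt s$ antennas.

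\emph{The random event.} For $k\leq\min\{100s,N\}$ define
\[
K=\begin{cases}1&\text{if }k\leq q,\\ \sqrt q&\text{if }q<k\leq q^{5/4},\\ q&\text{if }k>q^{5/4},\end{cases}
\qquad k'=\Big\lceil\frac k{\Gamma K}\Big\rceil,\qquad\Phi=\Phi_{q,q/K}.
\]
In all cases $k\geq K^{5/4}$ and $k'K\leq2k$. In the first two cases $k'\leq\sqrt{q\cdot q/K}$, so Theorem~\ref{thm:product} applies at order $2k'$. In the third case $\delta_{2k'}(\Phi)=\sn H{2k'}$ and $2k'\leq q$, so we can use \eqref{single}. By Markov's inequality, with probability at least $1-Ne^{-L}\geq1-1/N$, we have for all these $k$
\begin{equation}\label{event}
\delta_{2k'}(\Phi)\leq\delta:=CL^{10}\frac{\sqrt k}q\leq\frac12 .
\end{equation}

\emph{The norm inequality.} Assume \eqref{event} and let $v\in\C^N$. Let $v_1^*\geq v_2^*\geq\cdots$ be the moduli of its entries, and let $T$ index the $k$ largest. Theorem~\ref{thm:hash} provides $h\in\HH_K$ and, for at least $K/\Gamma$ values $b$, a set $S_b\subset T\cap h^{-1}(b)$ with $k'$ elements. For $K=1$ this is trivial.

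Apply Lemma~\ref{lem:local} to the vectors $g_bv$ and the sets $S_b$, and sum over these $b$. Since $g_b\geq\Gamma^{-2}$ on $S_b$ and $\sum_b\|g_bv\|_1\leq\|v\|_1$, we get
\[
\Gamma^{-4}k\,v_k^*\leq3\sqrt{k'K}\Big(\sum_b\|\Phi(g_bv)\|_2^2\Big)^{1/2}+2\delta\|v\|_1 .
\]
Next use \eqref{bessel} with $z_\ell=v_\ell\,\ee(\ell\cdot(t_i+t_j'))$. This gives
\[
\sum_b\|\Phi(g_bv)\|_2^2\leq\frac1{q^2}\sum_{i\in[q]}\sum_{j\in[q/K]}\sum_{\omega\in\Omega_h}|\widehat v(t_i+t_j'+\omega)|^2\leq\frac{\|Av\|_2^2}{q^2},
\]
because each term is an echo between two antennas of the array. Altogether,
\[
v_k^*\leq\frac{C\Gamma^4L^{10}}{q\sqrt k}\big(\|v\|_1+\|Av\|_2\big),\qquad k\leq\min\{100s,N\}.
\]
Square and sum over $k$. If $C_4$ is large, these entries have $\ell_2$-norm at most $(\|v\|_1+\|Av\|_2)/(10\sqrt s)$. The remaining entries are bounded by $\|v\|_1/(100s)$, so their $\ell_2$-norm is at most $\|v\|_1/(10\sqrt s)$. This proves \eqref{key}, even with $5$ in place of $4$. Lemma~\ref{lem:nsp} completes the proof.\qed

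\begin{remark}
The list of antennas may contain repetitions. Since \eqref{key} holds with room to spare, it survives all sufficiently small perturbations of the positions. The antennas can therefore be taken to be distinct.
\end{remark}

\section{Uniform recovery of scatterers off the grid}\label{sec:off}

\emph{Proof of Theorem \ref{Thm:alias}.}\makeatletter\def\@currentlabel{\ref{thm:off}}\makeatother\label{Thm:alias}
We combine \eqref{key} with a dual certificate for the full aperture, constructed as by Cand\`es and Fernandez-Granda \cite{CF}.

\emph{The array.} Let $C_5$ be a large constant. The constants $C$ below do not depend on it. Let $\mathcal G\subset\Z^2$ be a square grid of side at most $3C_5N$ that contains all integer points within distance $C_5N$ of $D$. Take points $t_j\in[0,1)^2$ satisfying \eqref{key} on $\mathcal G$ for sparsity $C_5s$. By \eqref{Lambda}, their number is at most $CC_5N$. The array consists of all $t_j+\nu$ with $\nu\in\{0,1\}^2$. It has the asserted size after the constant in \eqref{Lambda} is enlarged.

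The pairwise sums of the antennas include the representative of each $t_j+t_k\in\T^2$ in $[\frac32,\frac52)^2$. After multiplying all measures by a fixed character, we may assume that the echoes include the values at the representatives in $[-\frac12,\frac12)^2$.

Let $x=\sum_ix_i\delta_{\omega_i}\neq0$ be as in the theorem. Suppose that $x+\zeta$ is a measure on $D$ with the same echoes and no larger total variation. We must show that $\zeta=0$.

Fix a real radial Schwartz function $\psi$ with $\|\psi\|_{L_2}=1$ whose Fourier transform is supported in $(-\frac12,\frac12)^2$. For functions with spectrum in this square, the inner products over $\R^2$ and over $\Z^2$ agree. Put
\[
u=\zeta*\psi,\qquad\|u\|_*=\sum_{\ell\in\Z^2}(1+\dist(\ell,D))\,|u(\ell)| .
\]
By Poisson summation, $\sum_\ell u(\ell)\ee(\ell\cdot(t_j+t_k))=0$ for all $j,k$. The part of $u$ outside $\mathcal G$ has $\ell_1$-norm at most $\|u\|_*/(C_5N)$. Applying \eqref{key} to the part inside $\mathcal G$ therefore gives
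\begin{equation}\label{off1}
\|u\|_2\leq\frac{C\|u\|_*}{\sqrt{C_5s}} .
\end{equation}

\emph{The certificate.} Let $\psi_{i0},\psi_{i1},\psi_{i2}$ be the $L_2$-normalized translates by $\omega_i$ of $\psi,\partial_1\psi,\partial_2\psi$. For fixed $i$ they are orthonormal. By rapid decay, the Gram matrix of all of them is $\Id+E$, where the absolute row and column sums of $E$ are $o(1)$ as $\Delta\to\infty$, uniformly in $s$.

Hence there is a combination $g=\sum c_{i\nu}\psi_{i\nu}$ with $\|g\|_2\leq2\sqrt s$ such that $f=g*\psi$ satisfies $f(\omega_i)=\overline{\sgn x_i}$ and $\nabla f(\omega_i)=0$. Its coefficients differ from $(\overline{\sgn x_i},0,0)$ by $o(1)$. On the Voronoi cell of $\omega_i$, the function $f-\overline{\sgn x_i}\,(\psi*\psi)(\cdot-\omega_i)$ thus has $C^2$-norm $o(1)$, and it vanishes at $\omega_i$ together with its gradient.

The function $\psi*\psi$ is the characteristic function of a probability density, so $|\psi*\psi(\omega)|\leq1-c\min\{1,\|\omega\|_2^2\}$. For large $\Delta$ we conclude that
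\[
|f|\leq1-\tfrac c2\vartheta,\qquad\vartheta(\omega):=\min\{1,\min_i\|\omega-\omega_i\|_2^2\}.
\]
Put $\Theta=\int\vartheta\,d|x+\zeta|=\int\vartheta\,d|\zeta|$. Then
\[
\|x\|_{TV}+\operatorname{Re}\int f\,d\zeta=\operatorname{Re}\int f\,d(x+\zeta)\leq\|x\|_{TV}-\tfrac c2\Theta .
\]
As $\int f\,d\zeta=\int gu$, it follows that $\Theta\leq C\sqrt s\|u\|_2$.

\emph{Conclusion.} In $u=\int\psi(\cdot-\omega)\,d\zeta(\omega)$, expand the integrand to first order at $\omega_i$ whenever $\|\omega-\omega_i\|_2\leq1$. This yields $u=\sum c'_{i\nu}\psi_{i\nu}+u'$ with $\|u'\|_*\leq C\Theta$. Since $\sum_{i,\nu}|\psi_{i\nu}|\leq C$ pointwise,
\[
\|c'\|_1\leq2\sum_{i,\nu}|\langle u-u',\psi_{i\nu}\rangle|\leq C\sqrt s\|u\|_2+C\Theta .
\]
Therefore $\|u\|_*\leq C\sqrt s\|u\|_2$. For large $C_5$, this and \eqref{off1} force $u=0$. The analytic function $\widehat\zeta$ then vanishes on an open set, so $\zeta=0$.\qed

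\end{document}
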